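# Normalisation by Evaluation for Typed Lambda Calculus without Logical Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of Fiore's correctness theorem for normalisation by evaluation in the typed lambda calculus with unit, product and function types. The proof rests on four equations read off from the definitions of quote and unquote. In the first part, these equations show that normal forms exist: quoting a term instrumented with ticks produces a well-founded tree, and one argues by induction on that tree. In the second part, the same equations show that normal terms are fixed by normalisation. Both arguments take place in ordinary sets, with no logical relation, presheaf or prior normalisation theorem. Since the equations hold in every cartesian closed category, the theorem for Fiore's glued models follows.

## Introduction

Berger and Schwichtenberg [3] discovered that a typed lambda term can be normalised by evaluating it in a model and converting its value back into syntax. Categorical accounts followed [2, 7, 17]. Fiore [12] constructed a normalisation function by Artin–Wraith glueing from any interpretation of the base types in a cartesian closed category, proved it correct, and showed that it does not depend on the interpretation. We prove these results with less machinery.

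**Outline.** Write $\approx$ for $\beta\eta$-equality. Write $\mathcal L_\tau(\Gamma)$, $\mathcal M_\tau(\Gamma)$ and $\mathcal N_\tau(\Gamma)$ for the sets of terms, neutral terms and long normal terms of type $\tau$ in context $\Gamma$. There are three tasks.

I. *Extensional normalisation.* Show that every term is $\beta\eta$-equal to a normal term (Lemma 3).

II. *Intensional normalisation.* Construct functions $\mathsf{nf}:\mathcal L_\tau(\Gamma)\to\mathcal N_\tau(\Gamma)$ that commute with renamings and have the following properties (Theorem 5).

1. Stability: $\mathsf{nf}(N)=N$ for normal $N$.
2. Soundness: $\mathsf{nf}(t)\approx t$.
3. Invariance: $t\approx t'$ implies $\mathsf{nf}(t)=\mathsf{nf}(t')$.

III. *Glued normalisation.* For every interpretation, prove the two identities of [12, Theorem 21] and show that the function obtained by glueing is $\mathsf{nf}$ (Theorem 6).

Section I.1 fixes notation, and Sections I.2, II.1 and II.2 carry out the three tasks in turn. Glueing occurs only in the last section, where it is part of the statement to be proved.

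**Related work.** The substantial property is soundness. Earlier proofs obtain it in one of two ways.

The first is to relate syntax to semantics at every type, by a Kripke logical relation [15], by glueing [2, 12, 18], or through presheaves with partial equivalence relations [4, 7]. One must then show that evaluation respects the relation and, by induction on types, that quote and unquote do too.

The second, taken in [3], is to deduce soundness from stability, invariance and the existence of normal forms. This requires a separate normalisation proof, such as Tait's computability argument [19] or the nested induction on types and terms of Joachimski and Matthes [14].

We make the same deduction as [3], but obtain the existence of normal forms from the equations already needed for stability. I have not found this step in the literature. Its ingredients have clear precedents. Counting reduction steps by evaluating an instrumented term is due to Gandy [13] and de Vrijer [20]. They treat arbitrary reductions and therefore work with hereditarily monotone functionals. We count only head steps, for which there is an exact equation and no order is needed. Our ticks behave like those of the untyped clocked lambda calculus [11], and are related to the repetition rules of continuous normalisation [1].

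The induction on normal terms that proves stability is not new: see [3, 17] and the remark following Theorem 21 of [12]. We run it once, as a calculation in the lambda calculus. The view of quote and unquote as lambda terms goes back to [8, 9]. The representation of a binder as a function on variables, which removes the name supply of [3] from the model, is that of [10].

## Part I

### I.1 Typed lambda calculus

**Syntax.** Types and terms are given by

$$\tau::=\theta\mid 1\mid\tau\times\tau\mid\tau\to\tau,\qquad t::=x\mid\langle\rangle\mid\pi_i\,t\mid\langle t,t\rangle\mid t\,t\mid\lambda x{:}\tau.\,t .$$

Here $\theta$ is a base type, $i\in\{1,2\}$, and $x$ belongs to an enumerated infinite set $X$ of variables. Terms are taken up to renaming of bound variables. A context $\Gamma$ assigns types to a finite set $\operatorname{dom}\Gamma\subseteq X$, and typing is as usual. The relation $\approx$ is the congruence on well-typed terms in context generated by

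$$(\lambda x.b)\,s\approx b[s/x],\qquad \pi_i\langle a_1,a_2\rangle\approx a_i,$$

$$t\approx\lambda x.\,t\,x\ \ (x\text{ fresh}),\qquad t\approx\langle\pi_1t,\pi_2t\rangle,\qquad t\approx\langle\rangle\ \ (t:1).$$

It is preserved by well-typed substitution.

A *spine* $E$ is a finite list whose entries are projection symbols or terms. The terms are called its *arguments*. We write $t\cdot E$ for the result of applying these eliminations to $t$ from left to right. An operation on terms acts on a spine by acting on its arguments.

Every term has the form $h\cdot E$, where $h$ is a variable, $\langle\rangle$, a pair or an abstraction. If the term has base type and $h$ is not a variable, typing forces it to be

$$(\lambda x.b)\cdot(s,E')\qquad\text{or}\qquad\langle a_1,a_2\rangle\cdot(\pi_i,E').$$

Its *head reduct* is then $b[s/x]\cdot E'$ or $a_i\cdot E'$, respectively.

A *neutral* term is a term $x\cdot E$ whose arguments are normal. The *normal* terms are $\langle\rangle$, pairs of normal terms, abstractions of normal terms, and neutral terms of base type. These are the classes of [12, Figure 2]. Both are closed under renamings, that is, type-preserving maps between the variables of two contexts.

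**Semantics.** The only result imported before Section II.2 is the soundness of the standard semantics [6, 16]:

> Given a cartesian closed category, an object for each base type, and a morphism of the appropriate type for each constant, the induced interpretation of terms takes substitution to composition and gives $\beta\eta$-equal terms the same denotation.

This is a structural induction on terms and equational derivations, and involves no normalisation.

### I.2 From evaluation to normalisation

**Quote and unquote.** Our *metalanguage* is the same calculus with base types $\mathsf{Var}_\tau$, $\mathsf{Ne}_\tau$, $\mathsf{Nf}_\tau$ for each type $\tau$ of Section I.1, and with the following constants, subject to no additional equations:

$$\begin{array}{ll}
\mathsf{var}:\mathsf{Var}_\tau\to\mathsf{Ne}_\tau & \mathsf{norm}:\mathsf{Ne}_\theta\to\mathsf{Nf}_\theta\\
\mathsf{proj}_i:\mathsf{Ne}_{\tau_1\times\tau_2}\to\mathsf{Ne}_{\tau_i} & \mathsf{unit}:\mathsf{Nf}_1\\
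\mathsf{app}:\mathsf{Ne}_{\sigma\to\tau}\times\mathsf{Nf}_\sigma\to\mathsf{Ne}_\tau\qquad & \mathsf{pair}:\mathsf{Nf}_\sigma\times\mathsf{Nf}_\tau\to\mathsf{Nf}_{\sigma\times\tau}\\
\mathsf{tick}:\mathsf{Ne}_\theta\to\mathsf{Ne}_\theta & \mathsf{abs}:(\mathsf{Var}_\sigma\to\mathsf{Nf}_\tau)\to\mathsf{Nf}_{\sigma\to\tau}.
\end{array}$$

We identify $\theta$ with $\mathsf{Ne}_\theta$, so that the original types and terms belong to the metalanguage. The letters $\sigma,\tau,\Gamma$ will always denote original types and contexts.

The closed terms $\mathrm u_\tau:\mathsf{Ne}_\tau\to\tau$ (*unquote*) and $\mathrm q_\tau:\tau\to\mathsf{Nf}_\tau$ (*quote*) have their usual definitions:

$$\begin{array}{ll}
\mathrm u_\theta\,m=m & \mathrm q_\theta\,a=\mathsf{norm}\,a\\
\mathrm u_1\,m=\langle\rangle & \mathrm q_1\,a=\mathsf{unit}\\
\mathrm u_{\sigma\times\tau}\,m=\langle\mathrm u_\sigma(\mathsf{proj}_1m),\mathrm u_\tau(\mathsf{proj}_2m)\rangle\quad & \mathrm q_{\sigma\times\tau}\,a=\mathsf{pair}(\mathrm q_\sigma(\pi_1a),\mathrm q_\tau(\pi_2a))\\
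\mathrm u_{\sigma\to\tau}\,m=\lambda a.\,\mathrm u_\tau(\mathsf{app}(m,\mathrm q_\sigma a)) & \mathrm q_{\sigma\to\tau}\,f=\mathsf{abs}(\lambda v.\,\mathrm q_\tau(f(\mathrm u_\sigma(\mathsf{var}\,v)))).
\end{array}$$

For a term $\Gamma\vdash t:\tau$, possibly containing constants, put

$$t^\circ=t[\mathrm u(\mathsf{var}\,x)/x]_{x\in\operatorname{dom}\Gamma},\qquad Q(t)=\mathrm q_\tau(t^\circ).$$

These are terms in the context $\Gamma^\circ$ that gives each $x$ the type $\mathsf{Var}_{\Gamma(x)}$. Since $Q$ is a substitution followed by an application, it preserves $\approx$.

Let $m*E$ be defined like $m\cdot E$, with $\mathsf{proj}_i$ and $\mathsf{app}$ in place of projection and application. Both parts of the paper rest on the following equations.

**Lemma 1 (Unfolding Lemma).** *For terms in context $\Gamma$, possibly containing constants,*

$$\begin{array}{lll}
\text{(a)} & Q(t)\approx\mathsf{unit} & (t:1),\\
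\text{(b)} & Q(t)\approx\mathsf{pair}(Q(\pi_1t),Q(\pi_2t))\quad & (t:\sigma\times\tau),\\
\text{(c)} & Q(t)\approx\mathsf{abs}(\lambda x.\,Q(t\,x)) & (t:\sigma\to\tau,\ x\notin\operatorname{dom}\Gamma),\\
\text{(d)} & (x\cdot E)^\circ\approx\mathrm u(\mathsf{var}\,x*Q(E)) & (x\in\operatorname{dom}\Gamma).
\end{array}$$

*In particular, $Q(x\cdot E)\approx\mathsf{norm}(\mathsf{var}\,x*Q(E))$ when $x\cdot E$ has base type.*

*Proof.* Equations (a)–(c) are the definition of $\mathrm q$. In (c), the term $t\,x$ is taken in context $\Gamma,x{:}\sigma$, so that $(t\,x)^\circ=t^\circ(\mathrm u(\mathsf{var}\,x))$.

The definition of $\mathrm u$ gives $\pi_i(\mathrm u\,m)\approx\mathrm u(\mathsf{proj}_i\,m)$ and $(\mathrm u\,m)\,a\approx\mathrm u(\mathsf{app}(m,\mathrm q\,a))$. Applying these along the spine of $(x\cdot E)^\circ=\mathrm u(\mathsf{var}\,x)\cdot E^\circ$ gives (d). ∎

**Trees.** Let $\mathbb T$ be the set of well-founded trees freely generated by

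$$\mathsf{var}\,x,\quad\mathsf{proj}_i\,a,\quad\mathsf{app}(a,b),\quad\mathsf{tick}\,a,\quad\mathsf{unit},\quad\mathsf{pair}(a,b),\quad\mathsf{abs}_\sigma f,$$

where $x\in X$, $a,b\in\mathbb T$, and $f:X\to\mathbb T$ is any function. The immediate subtrees of $\mathsf{abs}_\sigma f$ are the trees $f(x)$ for $x\in X$.

Interpret the metalanguage in sets, with full function spaces. Each $\mathsf{Var}_\tau$ is $X$, and each $\mathsf{Ne}_\tau$ and $\mathsf{Nf}_\tau$ is $\mathbb T$. The constant $\mathsf{norm}$ is the identity, and every other constant is the tree constructor of the same name.

For a term $a$ in context $\Gamma^\circ$, let $|a|_\Gamma$ be its value when each $x\in\operatorname{dom}\Gamma$ is assigned the element $x$ of $X$. Then $a\approx b$ implies $|a|_\Gamma=|b|_\Gamma$. Also, for $x\notin\operatorname{dom}\Gamma$,

$$|\mathsf{abs}(\lambda x{:}\mathsf{Var}_\sigma.\,a)|_\Gamma=\mathsf{abs}_\sigma f\quad\text{for a function } f \text{ with}\quad f(x)=|a|_{\Gamma,x:\sigma}.\tag{1}$$

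**Ticks.** By Lemma 1, the tree $|Q(t)|$ passes to a proper subtree when we project $t$, apply it to a fresh variable, or move to an argument of its head variable. It does not change under head reduction. Ticks make it decrease in that case too.

Extend $\mathsf{tick}$ pointwise to closed terms $\kappa_\tau:\tau\to\tau$:

$$\kappa_\theta=\mathsf{tick},\qquad\kappa_1a=a,\qquad\kappa_{\sigma\times\tau}\,a=\langle\kappa_\sigma(\pi_1a),\kappa_\tau(\pi_2a)\rangle,\qquad\kappa_{\sigma\to\tau}f=\lambda a.\,\kappa_\tau(f\,a).$$

Let $t^\bullet$ be the term obtained by wrapping each abstraction and each pair of $t$ in $\kappa$. Thus

$$(\lambda x.b)^\bullet=\kappa(\lambda x.b^\bullet),\qquad\langle a_1,a_2\rangle^\bullet=\kappa\langle a_1^\bullet,a_2^\bullet\rangle,$$

while $(-)^\bullet$ fixes variables and $\langle\rangle$, and commutes with projection and application.

**Lemma 2.** *If a term $t$ of base type has head reduct $r$, then $t^\bullet\approx\mathsf{tick}\,r^\bullet$.*

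*Proof.* By its definition $\kappa$ commutes with each elimination, so $(\kappa\,a)\cdot E\approx\kappa(a\cdot E)$. Since $\kappa$ is closed, $(b[s/x])^\bullet=b^\bullet[s^\bullet/x]$. Hence, for $t=(\lambda x.b)\cdot(s,E)$,

$$t^\bullet\approx\mathsf{tick}\big((\lambda x.b^\bullet)\cdot(s^\bullet,E^\bullet)\big)\approx\mathsf{tick}\big(b^\bullet[s^\bullet/x]\cdot E^\bullet\big)=\mathsf{tick}\,r^\bullet.$$

For $t=\langle a_1,a_2\rangle\cdot(\pi_i,E)$, the same steps give $t^\bullet\approx\mathsf{tick}(a_i^\bullet\cdot E^\bullet)=\mathsf{tick}\,r^\bullet$. ∎

**Normalisation.** Associate to $t\in\mathcal L_\tau(\Gamma)$ the tree

$$T(t)=|Q(t^\bullet)|_\Gamma .$$

For example, $y{:}\theta\vdash(\lambda f.\,f\,y)(\lambda x.x):\theta$ has the tree $\mathsf{tick}(\mathsf{tick}(\mathsf{var}\,y))$. No termination argument is needed to define $T(t)$. It is the value of a term in a set model, and it is well-founded because every element of $\mathbb T$ is.

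**Lemma 3 (Existence Lemma).** *For every $t\in\mathcal L_\tau(\Gamma)$ there is $N\in\mathcal N_\tau(\Gamma)$ with $t\approx N$.*

*Proof.* We use induction on $T(t)$, for all types and contexts at once.

- *Unit type.* Here $t\approx\langle\rangle$.

- *Product type.* By Lemma 1(b), $T(t)=\mathsf{pair}(T(\pi_1t),T(\pi_2t))$. So $\pi_it\approx N_i$ for normal $N_i$, and $t\approx\langle N_1,N_2\rangle$.

- *Function type.* Take $x\notin\operatorname{dom}\Gamma$. By Lemma 1(c) and (1), $T(t\,x)$ is an immediate subtree of $T(t)$. So $t\,x\approx N$ for a normal $N$ in the extended context, and $t\approx\lambda x.N$.

- *Base type, $t=x\cdot E$.* By Lemma 1(d), $T(t)=\mathsf{var}\,x*T(E)$. This contains $T(s)$ as a proper subtree for each argument $s$ of $E$. Replacing each argument by a $\beta\eta$-equal normal term gives the required $N$.

- *Base type, $t$ has head reduct $r$.* By Lemma 2, $T(t)=\mathsf{tick}\,T(r)$. So $t\approx r\approx N$ for some normal $N$. ∎

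## Part II

### II.1 Normalisation by evaluation in sets

**Codes.** A neutral term $M$ and a normal term $N$ of type $\tau$ in context $\Gamma$ have *codes* $\lfloor M\rfloor:\mathsf{Ne}_\tau$ and $\lceil N\rceil:\mathsf{Nf}_\tau$ in context $\Gamma^\circ$. They are obtained by replacing each term former with the corresponding constant:

$$\lfloor x\cdot E\rfloor=\mathsf{var}\,x*\lceil E\rceil,\qquad\lceil M\rceil=\mathsf{norm}\lfloor M\rfloor\quad(M\text{ of base type}),$$

$$\lceil\langle\rangle\rceil=\mathsf{unit},\qquad\lceil\langle N_1,N_2\rangle\rceil=\mathsf{pair}(\lceil N_1\rceil,\lceil N_2\rceil),\qquad\lceil\lambda x.N\rceil=\mathsf{abs}(\lambda x.\lceil N\rceil).$$

The Unfolding Lemma says that $Q$ obeys this same recursion.

**Lemma 4 (Stability Lemma).** *For normal $N$ and neutral $M$, we have $Q(N)\approx\lceil N\rceil$ and $M^\circ\approx\mathrm u\lfloor M\rfloor$.*

*Proof.* Since $Q$ preserves $\approx$, Lemma 1 gives

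$$Q(\langle\rangle)\approx\mathsf{unit},\qquad Q(\langle N_1,N_2\rangle)\approx\mathsf{pair}(Q(N_1),Q(N_2)),\qquad Q(\lambda x.N)\approx\mathsf{abs}(\lambda x.\,Q(N)),$$

and $Q(x\cdot E)\approx\mathsf{norm}(\mathsf{var}\,x*Q(E))$ at base type. The first claim follows by induction on $N$. The second is then Lemma 1(d). ∎

**Normalisation function.** A tree is read back as a term, not necessarily well typed, by the following recursion. The map $R_\Gamma$ erases $\mathsf{tick}$ and replaces $\mathsf{var}$, $\mathsf{proj}_i$, $\mathsf{app}$, $\mathsf{unit}$ and $\mathsf{pair}$ by the corresponding term formers. For abstractions,

$$R_\Gamma(\mathsf{abs}_\sigma f)=\lambda x{:}\sigma.\,R_{\Gamma,x:\sigma}(f(x)),$$

where $x$ is the first variable outside $\operatorname{dom}\Gamma$. Reading back undoes coding:

$$R_\Gamma\big(|\lceil N\rceil|_\Gamma\big)=N\qquad(N\in\mathcal N_\tau(\Gamma)).\tag{2}$$

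This is an induction on $N$. For an abstraction, rename the bound variable to the $x$ just chosen and use (1). The other cases hold by definition.

For $t\in\mathcal L_\tau(\Gamma)$, define

$$\mathsf{nf}(t)=R_\Gamma\big(|Q(t)|_\Gamma\big).$$

**Theorem 5.** *The function $\mathsf{nf}$ maps $\mathcal L_\tau(\Gamma)$ into $\mathcal N_\tau(\Gamma)$. It is stable, sound and invariant, and it commutes with renamings. In particular, $\mathsf{nf}(t)$ is the only normal term $\beta\eta$-equal to $t$.*

*Proof.* Invariance holds because $t\approx t'$ implies $|Q(t)|_\Gamma=|Q(t')|_\Gamma$. Stability follows from Lemma 4 and (2). Therefore, for normal $N$,

$$t\approx N\quad\text{implies}\quad\mathsf{nf}(t)=N.\tag{3}$$

By Lemma 3 such an $N$ exists. So $\mathsf{nf}(t)$ is normal and $\beta\eta$-equal to $t$, and by (3) it is the only such term. For a renaming $\rho$, the term $\mathsf{nf}(t)[\rho]$ is normal and $\beta\eta$-equal to $t[\rho]$. Thus (3) gives $\mathsf{nf}(t[\rho])=\mathsf{nf}(t)[\rho]$. ∎

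**Normalisation algorithm.** The definition of $\mathsf{nf}$ is a functional program: evaluate, quote and read back, by structural recursion on terms, types and trees respectively. It never renames a semantic value, and its function spaces carry no naturality condition. Ticks are inserted only in the proof.

### II.2 Normalisation by evaluation in glued categories

Lemma 4 consists of $\beta\eta$-equations, so it holds in every model of the metalanguage. We now recall the construction of [12] and check that it is such a model.

**The glued category.** Fix an interpretation $\mathbf s$ of the base types in a cartesian closed category $\mathcal S$. A *presheaf* will mean a covariant functor from contexts and renamings to sets.

The category $\mathcal G$ has as objects the triples $(P,p,A)$, where $P$ is a presheaf, $A$ is an object of $\mathcal S$, and $p:P\to\mathcal S(\mathbf s[\![-]\!],A)$ is natural. A morphism $(P,p,A)\to(P',p',A')$ is a pair $(\varphi:P\to P',\ f:A\to A')$ with $p'(\varphi(a))=f\circ p(a)$ for all elements $a$ of $P$.

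The definition of Fiore's function presupposes the standard fact that this instance of Artin–Wraith glueing is cartesian closed, with componentwise products, and that its projection to $\mathcal S$ preserves the chosen cartesian closed structure [5, 6].

Let $\overline{\mathbf y}\Gamma$ be the presheaf of renamings out of $\Gamma$, glued to $\mathbf s[\![\Gamma]\!]$ by $\rho\mapsto\mathbf s[\![\rho]\!]$. Let $\nu_\tau$, $\mu_\tau$ and $\eta_\tau$ be the presheaves of variables, neutral terms and normal terms of type $\tau$, each glued to $\mathbf s[\![\tau]\!]$ by the semantics of terms. A renaming out of $\Gamma$ chooses one variable for each $x\in\operatorname{dom}\Gamma$, so

$$\overline{\mathbf y}\Gamma\cong\prod_{x\in\operatorname{dom}\Gamma}\nu_{\Gamma(x)}.$$

By the Yoneda lemma, each $a\in P(\Gamma)$ determines a unique morphism

$$\widehat a=(\varphi,f):\overline{\mathbf y}\Gamma\to(P,p,A)\qquad\text{with}\quad\varphi(\mathrm{id}_\Gamma)=a,$$

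the second component being forced to be $f=p(a)$. Every morphism out of $\overline{\mathbf y}\Gamma$ has this form. The product projections above are the morphisms $\widehat x$, and

$$(\psi,g)\circ\widehat a=\widehat{\psi(a)},\qquad\langle\widehat a,\widehat b\rangle=\widehat{(a,b)}.\tag{4}$$

**Interpreting the metalanguage.** Interpret $\mathsf{Var}_\tau$, $\mathsf{Ne}_\tau$, $\mathsf{Nf}_\tau$ as $\nu_\tau$, $\mu_\tau$, $\eta_\tau$, and $\mathsf{tick}$ as the identity.

Each of $\mathsf{var}$, $\mathsf{proj}_i$, $\mathsf{app}$, $\mathsf{norm}$, $\mathsf{unit}$ and $\mathsf{pair}$ is interpreted by a pair whose first component is the corresponding term former or inclusion. The second component is the projection for $\mathsf{proj}_i$, evaluation for $\mathsf{app}$, and the identity otherwise. The clauses defining $\mathbf s[\![-]\!]$ say that these pairs are morphisms.

For $\mathsf{abs}$, take $x\notin\operatorname{dom}\Gamma$. Since $\overline{\mathbf y}\Gamma\times\nu_\sigma\cong\overline{\mathbf y}(\Gamma,x{:}\sigma)$, the morphisms $\overline{\mathbf y}\Gamma\to\eta_\tau^{\nu_\sigma}$ are exactly the transposes $\operatorname{cur}(\widehat N)$ for $N\in\mathcal N_\tau(\Gamma,x{:}\sigma)$. This identifies the presheaf of $\eta_\tau^{\nu_\sigma}$ at $\Gamma$ with $\mathcal N_\tau(\Gamma,x{:}\sigma)$, naturally in $\Gamma$. The element $N$ lies over $\operatorname{cur}(\mathbf s[\![N]\!])=\mathbf s[\![\lambda x.N]\!]$. Hence $(N\mapsto\lambda x.N,\ \mathrm{id})$ is a morphism $\eta_\tau^{\nu_\sigma}\to\eta_{\sigma\to\tau}$. It interprets $\mathsf{abs}$, and by (4),

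$$\mathsf{abs}\circ\operatorname{cur}(\widehat N)=\widehat{\lambda x.N}.\tag{5}$$

Equations (4) and (5) say that each constant occurring in a code acts on the morphisms $\widehat a$ as its term former. By induction on neutral and normal terms,

$$\lfloor M\rfloor\text{ denotes }\widehat M,\qquad\lceil N\rceil\text{ denotes }\widehat N.\tag{6}$$

**Normalisation function.** These objects and morphisms are those of [12, Section II.2]. The base type $\theta$ denotes $\mu_\theta$, so a term $t$ receives Fiore's glued semantics $\overline{\mathbf s}[\![t]\!]$, and $\mathrm u_\tau$ and $\mathrm q_\tau$ denote his unquote and quote maps, clause for clause. The term $t^\circ$ denotes $\overline{\mathbf s}[\![t]\!]\circ(\mathrm{uv})_\Gamma$, where

$$(\mathrm{uv})_\Gamma=\langle\mathrm u_{\Gamma(x)}\circ\mathsf{var}\circ\widehat x\rangle_{x\in\operatorname{dom}\Gamma}:\overline{\mathbf y}\Gamma\to\overline{\mathbf s}[\![\Gamma]\!].$$

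His normal form $\mathbf s\text{-}\mathsf{nf}(t)$ is by definition the $N\in\mathcal N_\tau(\Gamma)$ such that $\widehat N=\mathrm q_\tau\circ\overline{\mathbf s}[\![t]\!]\circ(\mathrm{uv})_\Gamma$.

**Theorem 6.** *For every interpretation $\mathbf s$ in a cartesian closed category, and all $M\in\mathcal M_\tau(\Gamma)$, $N\in\mathcal N_\tau(\Gamma)$ and $t\in\mathcal L_\tau(\Gamma)$,*

$$\overline{\mathbf s}[\![M]\!]\circ(\mathrm{uv})_\Gamma=\mathrm u_\tau\circ\widehat M,\qquad\mathrm q_\tau\circ\overline{\mathbf s}[\![N]\!]\circ(\mathrm{uv})_\Gamma=\widehat N,\qquad\mathbf s\text{-}\mathsf{nf}(t)=\mathsf{nf}(t).$$

*Proof.* By (6), the first two identities are the interpretation of Lemma 4 in $\mathcal G$. By Theorem 5, $t\approx\mathsf{nf}(t)$, so these terms have the same glued semantics. The third identity is therefore the second with $N=\mathsf{nf}(t)$. ∎

The first two identities are the two diagrams of [12, Theorem 21], evaluated at an arbitrary element. The third, together with Theorem 5, gives Corollaries 19, 20 and 22 there.

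**Corollary 7.** *The function $\mathbf s\text{-}\mathsf{nf}$ is independent of $\mathbf s$. It is stable, sound and invariant, commutes with renamings, and satisfies $\mathbf s[\![\mathbf s\text{-}\mathsf{nf}(t)]\!]=\mathbf s[\![t]\!]$.*

## Conclusion

The equations that make normalisation by evaluation fix normal terms also prove that every term has a normal form. This shortens the correctness proof in three respects.

- Soundness needs no relation between syntax and semantics, and hence no fundamental lemma. Recursion on types serves to define the model and the terms $\mathrm u$, $\mathrm q$ and $\kappa$, but no statement above is proved by induction on types.
- Existence and uniqueness of normal forms are both proved in one model made of sets and arbitrary functions. Compatibility with renaming is deduced at the end.
- Stability is calculated once, in the lambda calculus. The theorem for every glued model follows by interpreting that calculation.
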